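# Arithmetic Knots and Manifold Covers of Bianchi Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** An arithmetic knot is a knot in a closed orientable 3–manifold whose complement is an arithmetic hyperbolic manifold. We determine the commensurability classes in which arithmetic knots occur: they correspond to the imaginary quadratic fields with one class per genus. We also prove that every Bianchi orbifold with torus cusps has a manifold cover with the same number of cusps. The covers are built by Dehn filling virtually special groups and regluing along totally geodesic surfaces.

## 1 Introduction

### 1.1 Background and Main Results

Let $K=\mathbb Q(\sqrt{-d})$, where $d>0$ is square-free. Write $\mathcal O$ for its ring of integers, $\mathrm{Cl}$ for its class group and $h_K=|\mathrm{Cl}|$. The **Bianchi orbifold** $Q_d=\mathrm{PSL}_2(\mathcal O)\backslash\mathbb H^3$ has $h_K$ cusps. A cusped hyperbolic 3–manifold is **arithmetic** if it is commensurable with some $Q_d$, and $K$ is then its invariant trace field [MR, Chapters 8 and 9]. An **arithmetic knot** is a knot in a closed orientable 3–manifold with arithmetic complement. These complements are exactly the one-cusped orientable arithmetic 3–manifolds.

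The figure-eight knot complement covers $Q_3$ [Ri], and Reid proved that $S^3$ contains no other arithmetic knot [Re]. Baker and Reid took up the study of arithmetic knots in general closed manifolds [BR1, BR2]. A first question is which fields $K$ occur.

The corresponding question for orbifolds was answered by Chinburg, Long and Reid [CLR], who counted the cusps of the minimal orbifolds in each commensurability class. A one-cusped orientable orbifold exists exactly when $\mathrm{Cl}$ has exponent at most 2. Passing to a manifold is the difficulty, since the covers given by Selberg's Lemma have many cusps. Congruence subgroups are of limited use, because Petersen showed that the Bianchi groups contain only finitely many maximal congruence subgroups with one cusp [Pe].

To our knowledge, arithmetic knots have been found only for a few small $d$, by explicit constructions such as those in [BMR, BR1]. Even in class number one, it appears to have been unknown whether $Q_{43}$, $Q_{67}$ and $Q_{163}$ have one-cusped manifold covers. The first result settles the question for every field.

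**Theorem 1.** *An imaginary quadratic field $K$ is the invariant trace field of an arithmetic knot if and only if its class group has exponent at most $2$.*

There are 65 known fields with this property. There is at most one more, and none under the Generalized Riemann Hypothesis [We]. The second result has no hypothesis on the class group.

**Theorem 2.** *If $d\ne1,3$, then $Q_d$ has a finite manifold cover with exactly $h_K$ cusps. In particular, $Q_{43}$, $Q_{67}$ and $Q_{163}$ are covered by one-cusped manifolds.*

Let $\mu(K)$ be the least number of cusps of an orientable manifold commensurable with $Q_d$. Write $\mathrm{Cl}^2$ for the subgroup of squares and $\mathrm{Cl}[2]$ for the 2–torsion subgroup. Theorem 1 is a special case of the following estimate.

**Theorem 3.** *For every imaginary quadratic field $K$,*
$$|\mathrm{Cl}^2|\ \le\ \mu(K)\ \le\ |\mathrm{Cl}^2|\cdot|\mathrm{Cl}^2\cap \mathrm{Cl}[2]|.$$
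*In particular, $\mu(K)=|\mathrm{Cl}^2|$ whenever $\mathrm{Cl}$ has no element of order $4$.*

The lower bound is due to [CLR], and the new content is the upper bound. We do not determine $\mu(K)$ exactly when $\mathrm{Cl}$ has elements of order 4.

Several ideas in the proof have antecedents. Passing to a quotient in which walls become compact, and then selecting disjoint walls combinatorially, comes from Agol's proof of the Virtual Haken Conjecture [Ag]. Kolpakov and Martelli controlled the number of cusps of a 4–manifold through gluings along totally geodesic hypersurfaces [KoM]. The analogous operation on permutation representations is Higman's composition of coset diagrams [Co]. For Fuchsian groups, the existence of the covers we need is governed by a parity condition found by Edmonds, Ewing and Kulkarni [EEK].

### 1.2 Outline

Section 2 collects results on Dehn filling and uses them to make quasiconvex subgroups finite while keeping given virtually cyclic subgroups intact. Section 3 describes how regluing along totally geodesic surfaces changes the cusps of a cover, and states the general criterion, Theorem 3.2. Section 4 produces manifold covers in which every cusp meets one of a family of disjoint regular walls. Section 5 reglues these walls to merge the cusps. Section 6 verifies the criterion for Bianchi groups and their extensions, and proves Theorems 1–3.

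## 2 Dehn Filling of Virtually Special Groups

### 2.1 Fillings and Quasiconvex Subgroups

A group is **virtually special** if some finite index subgroup is the fundamental group of a compact special cube complex. In a hyperbolic virtually special group every quasiconvex subgroup is separable [HW], so in particular the group is residually finite. Cocompact lattices in $\mathrm{PGL}_2(\mathbb C)$ are virtually special [Ag, BW, KM].

A collection $\mathcal P$ of subgroups of $G$ is **almost malnormal** if, for $P,P'\in\mathcal P$, the group $P\cap gP'g^{-1}$ is finite unless $P=P'$ and $g\in P$. We use the following standard facts [Bo, Hr].

- The peripheral subgroups of a relatively hyperbolic group form an almost malnormal collection.
- A hyperbolic group is hyperbolic relative to any finite almost malnormal collection of quasiconvex subgroups, and its quasiconvex subgroups are then relatively quasiconvex.
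- If all peripheral subgroups are finite or virtually cyclic, then the group is hyperbolic and its relatively quasiconvex subgroups are quasiconvex.

Let $(G,\mathcal P)$ be relatively hyperbolic. A choice of normal subgroups $N_P\lhd P$ determines a **filling** $G\to\bar G=G/\langle\!\langle\bigcup N_P\rangle\!\rangle$. A statement holds for **sufficiently long** fillings if it holds whenever the $N_P$ avoid some fixed finite subset of $G\setminus\{1\}$. It holds for **sufficiently deep** fillings if it holds whenever each $N_P$ has finite index in $P$ and lies in some fixed finite index subgroup of $P$.

**Theorem 2.1** ([Os, Theorem 1.1]). *Let $F\subset G$ be finite. For sufficiently long fillings, each $P/N_P$ injects into $\bar G$, the group $\bar G$ is hyperbolic relative to these images, and $F$ injects into $\bar G$.*

Let $H\le G$ be relatively quasiconvex. The infinite groups $H\cap cPc^{-1}$ fall into finitely many $H$–conjugacy classes. Choose representatives $c_\nu D_\nu c_\nu^{-1}$, where $D_\nu\le P_\nu\in\mathcal P$. A statement holds for **sufficiently $H$–wide** fillings if there is a finite set $F_0\subset G$ such that it holds whenever $D_\nu N_{P_\nu}\cap F_0\subset D_\nu$ for every $\nu$.

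**Theorem 2.2** ([GM, Propositions 4.5–4.7]). *Let $F\subset G\setminus H$ be finite. For sufficiently long and sufficiently $H$–wide fillings:*

1. *the image $\bar H$ of $H$ is relatively quasiconvex,*
2. *the kernel of $H\to\bar H$ is the normal closure in $H$ of the groups $c_\nu(D_\nu\cap N_{P_\nu})c_\nu^{-1}$, and*
3. *the image of $F$ is disjoint from $\bar H$.*

The next statement is Wise's Malnormal Special Quotient Theorem.

**Theorem 2.3** ([Wi, Theorem 12.2], [AGM2, Corollary 2.8]). *Let $G$ be hyperbolic and virtually special, and let $\mathcal P$ be a finite almost malnormal collection of quasiconvex subgroups. Then all sufficiently deep fillings of $(G,\mathcal P)$ are hyperbolic and virtually special.*

The **height** of $H\le G$ is the largest number of distinct cosets $gH$ whose conjugates $gHg^{-1}$ have infinite intersection. A quasiconvex subgroup of a hyperbolic group has finite height, and the height is zero exactly when the subgroup is finite.

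**Theorem 2.4** ([AGM1, Section 4], [Ag, Appendix]). *Let $H$ be an infinite quasiconvex subgroup of a hyperbolic group $G$. There is a finite almost malnormal collection $\mathcal P$ of quasiconvex subgroups, each with a finite index subgroup conjugate into $H$, that has the following property. In every sufficiently long and sufficiently deep filling of $(G,\mathcal P)$, the image of $H$ is quasiconvex and has smaller height than $H$.*

### 2.2 Making Quasiconvex Subgroups Finite

Say that $H$ is **transverse** to a collection $\mathcal E$ if $H\cap gEg^{-1}$ is finite for all $E\in\mathcal E$ and $g\in G$.

**Proposition 2.5.** *Let $G$ be hyperbolic and virtually special, and let $N_0\lhd G$ have finite index. Let $\mathcal E$ be a finite almost malnormal collection of infinite virtually cyclic subgroups, and let $H_1,\dots,H_r$ be quasiconvex subgroups transverse to $\mathcal E$. Then $G$ has a residually finite quotient $\bar G$ such that:*

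1. *the kernel of $G\to\bar G$ lies in $N_0$,*
2. *every $H_j$ has finite image, and*
3. *the members of $\mathcal E$ inject, and their images form an almost malnormal collection.*

*Proof.* If every $H_j$ is finite, take $\bar G=G$. Otherwise let $H$ be the first infinite one, and let $\mathcal P$ be given by Theorem 2.4. Since $H$ is transverse to $\mathcal E$, so is each member of $\mathcal P$. Thus $G$ is hyperbolic relative to $\mathcal P\cup\mathcal E$.

Fill with $N_E=1$ for $E\in\mathcal E$, and with $N_P\le N_0$ of finite index in $P$ for $P\in\mathcal P$. The groups $D_\nu$ associated with the $H_j$ are conjugates of intersections of quasiconvex subgroups, so they are separable. By transversality, they lie in members of $\mathcal P$. Hence, if the $N_P$ are deep enough, the filling is as long and as $H_j$–wide as we wish for every $j$.

By Theorems 2.1–2.4, the quotient $G'$ is hyperbolic and virtually special, it satisfies (1) and (3), the images $H_j'$ of the $H_j$ are quasiconvex, and the height of $H$ has dropped.

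It remains to check that $H_j'$ is transverse to the image of $\mathcal E$. Form a second filling $G''$ with the same $N_P$, but with each $N_E$ a deep finite index subgroup of $E$. By Theorem 2.2(2), the maps $H_j\to G'$ and $H_j\to G''$ have the same kernel. So $H_j'$ injects into $G''$, where every conjugate of a member of $\mathcal E$ has finite image. This proves transversality.

The hypotheses therefore hold for $G'$ and the image of $N_0$. After finitely many repetitions $H$ has finite image, and we pass to the next infinite $H_j$. ∎

The following lemma is an instance of the conjugacy distinguishing arguments in [RZ].

**Lemma 2.6.** *Let $S$ be a quasiconvex closed hyperbolic surface subgroup of a hyperbolic virtually special group $G$. There is a finite quotient of $G$ in which no nontrivial torsion element of $G$ has image conjugate into the image of $S$.*

*Proof.* Every finite index subgroup of $S$ is separable in $G$, so the closure of $S$ in the profinite completion $\widehat G$ is $\widehat S$. Surface groups are good in the sense of Serre, so $\widehat S$ has finite cohomological dimension and is torsion-free.

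The nontrivial torsion elements of $G$ form finitely many conjugacy classes. The union $T$ of their $\widehat G$–conjugacy classes is therefore compact, and it misses $\widehat S$. Now $\widehat S$ is the intersection of the closed sets $\widehat SN$, as $N$ ranges over the open normal subgroups of $\widehat G$. By compactness, some $\widehat SN$ misses $T$. The quotient $\widehat G/N$ has the required property. ∎

## 3 Walls in Finite Covers

### 3.1 A Criterion for Preserving the Number of Cusps

The following hypotheses remain in force through Section 5.

**Hypotheses 3.1.** Let $G<\mathrm{PGL}_2(\mathbb C)$ be a non-cocompact lattice, let $O=G\backslash\mathbb H^3$, and let $x_1,\dots,x_h$ represent its cusps. Suppose that $\{1,\dots,h\}$ is partitioned into sets $I_1,\dots,I_r$ of size one or two, and that the following hold.

1. The stabilizer $P_i$ of $x_i$ is free abelian with basis $a_i,t_i$.
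2. For each $j$ there is a subgroup $M_j\le G$ that preserves a plane $\Pi_j$ and each of its sides, and $\Sigma_j=M_j\backslash\Pi_j$ has finite area.
3. The points $x_i$ with $i\in I_j$ represent all the cusps of $\Sigma_j$, and $M_j\cap P_i=\langle a_i\rangle$ for these $i$.
4. For each $j$ and for arbitrarily large integers $\ell$, there is a torsion-free subgroup $S\le M_j$ of index $\ell$ such that $S\langle a_i\rangle=M_j$ for every $i\in I_j$.

**Theorem 3.2.** *Under Hypotheses 3.1, the orbifold $O$ has a connected finite manifold cover with exactly $h$ cusps.*

Write $j(i)$ for the index with $i\in I_{j(i)}$. Choose a positive side of each $\Pi_j$. After inverting $t_i$ if necessary, $t_i\Pi_{j(i)}$ lies on the positive side of $\Pi_{j(i)}$. Let
$$X_{jk}=\{g\in G:\ g\Pi_k\text{ intersects }\Pi_j\text{ in a line}\}.$$

**Lemma 3.3.** *If $g\Pi_k=\Pi_j$, then $k=j$ and $g\in M_j$. A sufficiently small horoball at $x_i$ meets only the translates $t_i^n\Pi_{j(i)}$, $n\in\mathbb Z$, of the planes $\Pi_1,\dots,\Pi_r$. Each $X_{jk}$ is a finite union of double cosets $M_jgM_k$.*

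*Proof.* Suppose $g\Pi_k=\Pi_j$ and let $i\in I_k$. Both $M_j$ and $gM_kg^{-1}$ have finite index in the stabilizer of $\Pi_j$, so $gx_i$ is a parabolic fixed point of $M_j$. By (3), we get $k=j$ and $g\in M_jP_i$. Since $a_i$ is primitive, the elements of $P_i$ that preserve $\Pi_j$ are the powers of $a_i$. Hence $g\in M_j$.

The immersions $\Sigma_j\to O$ are proper, and the preimage of a small cusp neighborhood in $O$ consists of cusp neighborhoods in the $\Sigma_j$. The second statement now follows from (3). The planes $t_i^n\Pi_{j(i)}$ are disjoint, so all intersections between distinct planes project to a compact part of $O$. Local finiteness of the family of planes gives the last statement. ∎

### 3.2 Regluing

All actions on finite sets are right actions. A finite $G$–set $\Omega$ determines a possibly disconnected cover
$$Y_\Omega=(\Omega\times\mathbb H^3)/\!\sim,\qquad (\omega g,z)\sim(\omega,gz),$$
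of $O$. It is a manifold exactly when no nontrivial torsion element of $G$ fixes a point of $\Omega$. In that case we call $\Omega$ **torsion-free**.

**Definition 3.4.** A **wall of type $j$** in $\Omega$ is an $M_j$–orbit, labeled by $j$. Walls $\omega M_j$ and $\omega'M_k$ **cross** if $\omega'\in\omega X_{jk}$. A family of walls is **embedded** if no two members cross and no member crosses itself. An **$i$–strand** is an $\langle a_i\rangle$–orbit in $\Omega$.

The walls of type $j$ correspond to the elevations of $\Sigma_j$ to $Y_\Omega$. By Lemma 3.3, an embedded family in a torsion-free $\Omega$ corresponds to disjoint, embedded, cooriented, totally geodesic surfaces. The $i$–strands correspond to the ends of elevations of $\Sigma_{j(i)}$ that lie over the $i$th cusp of $O$.

Let $\mathcal W$ be an embedded family in a torsion-free $\Omega$. A **regluing** of $\mathcal W$ is a tuple $\theta=(\theta_1,\dots,\theta_r)$, where $\theta_j$ is an $M_j$–equivariant permutation of $\Omega$ supported on the walls of type $j$ in $\mathcal W$. Cut $Y_\Omega$ along the surfaces of $\mathcal W$. For $z\in\Pi_j$, glue the negative side at $[\omega,z]$ to the positive side at $[\omega\theta_j,z]$. Call the result $Y_\Omega^\theta$.

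**Lemma 3.5.** *The space $Y_\Omega^\theta$ is a finite manifold cover of $O$. Its cusps over the $i$th cusp of $O$ correspond to the cycles of $\theta_{j(i)}t_i$ on the set of $i$–strands.*

*Proof.* By equivariance, the gluing maps are well defined isometries. They preserve coorientations and commute with the projections to $O$. So $Y^\theta_\Omega$ is a manifold and the projection to $O$ is again a covering.

By Lemma 3.3, the ends of the elevations cut the cusps of $Y_\Omega$ over $x_i$ into slabs. The slab on the positive side of the strand $c$ ends at the negative side of the strand $ct_i$. In $Y_\Omega^\theta$, a path that reaches the negative side of $c$ continues from the positive side of $c\theta_{j(i)}$, and next reaches $c\theta_{j(i)}t_i$. ∎

## 4 Embedded Walls Through Every Cusp

### 4.1 A Quotient with Finite Wall Groups

**Proposition 4.1.** *There are integers $\ell_j$, subgroups $S_j\le M_j$ of index $\ell_j$ as in Hypotheses 3.1(4), a residually finite quotient $\bar G$ of $G$, and a finite quotient $Q_0$ of $\bar G$ with the following properties.*

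1. *The image $\bar M_j$ of $M_j$ in $\bar G$ is finite.*
2. *The image $\bar P_i$ of $P_i$ in $\bar G$ is $P_i/\langle a_i^{\ell_{j(i)}}\rangle$, and it is almost malnormal.*
3. *In $Q_0$, the image of $X_{jj}$ is disjoint from the image of $M_j$.*
4. *In $Q_0$, no conjugate of the image of $S_j$ contains the image of a nontrivial torsion element of $G$ or of any $\bar P_i$.*

*Proof.* The group $G$ is hyperbolic relative to $\{P_i\}$. Each $M_j$ is geometrically finite, so it is relatively quasiconvex [Hr], and its groups $D_\nu$ are the $\langle a_i\rangle$ with $i\in I_j$. Choose large $\ell_j$ and subgroups $S_j$ as in Hypotheses 3.1(4). Let $G'$ be the filling with kernels $N_i=\langle a_i^{\ell_{j(i)}}\rangle$, and use primes for images in $G'$.

By the hyperbolic Dehn filling theorem for orbifolds [DM], $G'$ is isomorphic to a cocompact lattice in $\mathrm{PGL}_2(\mathbb C)$. It is therefore hyperbolic and virtually special. By Theorem 2.1, the groups $P_i'=P_i/N_i$ form an almost malnormal collection. Since $G$ has finitely many conjugacy classes of torsion elements, we may also assume that all nontrivial ones survive in $G'$.

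Each $N_i$ lies in $\langle a_i\rangle$, so the wideness condition holds for every $M_j$ and every finite set $F_0$. By Theorem 2.2 and Lemma 3.3, the subgroup $M_j'$ is quasiconvex, it is disjoint from the image of $X_{jj}$, and
$$M_j'=M_j/\langle\!\langle a_i^{\ell_j}:i\in I_j\rangle\!\rangle .$$
For large $n$, the filling with kernels $\langle a_i^{\ell_{j(i)}},t_i^n\rangle$ is also long and $M_j$–wide. By Theorem 2.2(2), the group $M_j'$ injects into this second filling, in which every $P_i$ has finite image. So $M_j'$ is transverse to $\{P_i'\}$.

For $i\in I_j$, the element $a_i$ acts on $S_j\backslash M_j$ as an $\ell_j$–cycle, so this action factors through $M_j'$. The group $M_j'$ is the fundamental group of the closed hyperbolic 2–orbifold obtained from $\Sigma_j$ by replacing its cusps with cone points of order $\ell_j$. Its torsion elements are conjugate to powers of the $a_i$ or to images of torsion elements of $M_j$. The nontrivial ones have no fixed point in $S_j\backslash M_j$. Hence $S_j'$ is a closed surface group.

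Separability of the $M_j'$, applied to the finitely many double cosets in each $X_{jj}$, and Lemma 2.6 give a finite quotient $Q_0=G'/N_0$ satisfying (3) and (4). Now apply Proposition 2.5 to $G'$ and $N_0$, with $\mathcal E=\{P_i'\}$ and $H_j=M_j'$. ∎

### 4.2 Selecting the Walls

A wall of type $j$ is **regular** if it is isomorphic to $\bar M_j$ as an $M_j$–set. The selection uses Haxell's theorem on independent transversals.

**Theorem 4.2** ([Ha]). *Suppose that the vertices of a finite graph of maximal degree at most $\Delta\ge1$ are partitioned into sets of size at least $2\Delta$. Then one can choose one vertex from each set so that no two chosen vertices are adjacent.*

**Proposition 4.3.** *For each $j$ there is a torsion-free finite $G$–set $\Omega_j$ with an embedded family $\mathcal R_j\sqcup\{B_j\}$ of walls such that:*

1. *$B_j$ has type $j$ and is a single $i$–strand for each $i\in I_j$,*
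2. *every wall in $\mathcal R_j$ is regular, and*
3. *for every $i\in\{1,\dots,h\}$, every $P_i$–orbit in $\Omega_j$ meets a wall of type $j(i)$ in $\mathcal R_j$.*

*Proof.* Let $\Xi\subset\bar G$ be the union of the groups $\bar M_k$ and the images of the sets $X_{kk'}$. This set is symmetric, and it is finite by Lemma 3.3 and Proposition 4.1(1). Put
$$m=|\Xi|,\qquad s=|\bar M_j|,\qquad L=2sm+2hm.$$
Choose a finite quotient $\psi:\bar G\to Q$ through which $\bar G\to Q_0$ factors, and which is injective on the finite set of elements
$$\xi^n\ \ (0\le n\le s),\qquad t_i^n\ \ (0\le n\le sL),\qquad t_i^n\xi t_i^{-n}\ \ (0\le n<L),$$
where $\xi\in\Xi$ and $1\le i\le h$.

Let $\Omega_j=\psi(S_j)\backslash Q$ and $B_j=\psi(S_j)\backslash\psi(M_j)$. By Proposition 4.1(4), the set $\Omega_j$ is torsion-free. By Proposition 4.1(3), the wall $B_j$ does not cross itself. Property (1) holds because $S_j\langle a_i\rangle=M_j$. Both $B_j$ and the point stabilizers in $Q$ have at most $s$ elements.

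Call $\omega\in\Omega_j$ **clean** if $\omega\notin B_j\Xi$ and no element of $\Xi\setminus\{1\}$ fixes $\omega$. If $\omega$ is clean, then each wall $\omega M_k$ is regular, differs from $B_j$ and does not cross $B_j$. It does not cross itself either. A self-crossing would give an element of $X_{kk}$ fixing $\omega$, and such elements are nontrivial in $\bar G$ by Proposition 4.1(3).

**Claim: every $P_i$–orbit contains at least $2hm$ clean points.**

Let $\omega$ be a point of the orbit, with stabilizer $U\le Q$. The points $\omega t_i^n$ with $0\le n<L$ are distinct, because $|U|\le s$ and $\psi(t_i)$ has order greater than $sL$. At most $sm$ of them lie in $B_j\Xi$.

An element $\xi\in\Xi\setminus\{1\}$ fixes $\omega t_i^n$ exactly when $\psi(t_i^n\xi t_i^{-n})\in U$. If $\xi\in\bar P_i$, this says that $\psi(\xi)\in U$. That is excluded by Proposition 4.1(4) when $\xi$ has finite order, and by the choice of $\psi$ when $\xi$ has infinite order.

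If $\xi\notin\bar P_i$, then almost malnormality shows that $\xi$ commutes with no nontrivial power of $t_i$. The elements $\psi(t_i^n\xi t_i^{-n})$ with $0\le n<L$ are then distinct, so at most $s$ of them lie in $U$. Altogether at most $2sm$ of the $L$ points fail to be clean, which proves the claim.

Form a graph whose vertices are the pairs $(i,\omega)$ with $\omega$ clean. Join $(i,\omega)$ to $(i',\omega')$ if the walls $\omega M_{j(i)}$ and $\omega'M_{j(i')}$ cross. This forces $\omega'\in\omega\Xi$, so every degree is at most $hm$. Partition the vertices according to $i$ and the $P_i$–orbit of $\omega$. By the claim and Theorem 4.2, there is an independent set meeting every part. Let $\mathcal R_j$ consist of the walls $\omega M_{j(i)}$ with $(i,\omega)$ in this set. ∎

## 5 Merging the Cusps

Let $\Omega$ be the disjoint union of nine copies of each of $\Omega_1,\dots,\Omega_r$, and let $\mathcal R$ be the union of the corresponding copies of the $\mathcal R_j$. Then $\mathcal R$ contains at least nine walls of each type. Let $B_j$ and $B_j'$ denote the special walls in the first two copies of $\Omega_j$. The walls of $\mathcal R$, together with all the $B_j$ and $B_j'$, form an embedded family $\mathcal W$.

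Let $\mathcal C_i$ be the set of $i$–strands that lie in walls of type $j(i)$ in $\mathcal R$. Two kinds of regluing will be used.

- Let $\Theta_j$ be the group of all $M_j$–equivariant permutations of the union of the walls of type $j$ in $\mathcal R$, and let $\Theta=\prod_j\Theta_j$. That union is a free $\bar M_j$–set, so $\Theta_j$ is transitive on $\mathcal C_i$ for $i\in I_j$. Let $\Theta_j$ act trivially on the other $\mathcal C_i$.
- Let $\sigma_j$ be the regluing that exchanges $B_j$ and $B_j'$.

By Proposition 4.3(3), every cycle of $t_i$ on $i$–strands meets $\mathcal C_i$. Let $\pi(1)\in\prod_i\mathrm{Sym}(\mathcal C_i)$ be the tuple of first return maps.

For $i\in I_j$, let $\beta_i$ be the last member of $\mathcal C_i$ before the strand $B_j$ on its cycle, and define $\beta_i'$ in the same way using $B_j'$. Regluing by $\sigma_j$ joins these two cycles by exchanging the continuations after $B_j$ and $B_j'$. So every cycle still meets $\mathcal C_i$, and the new tuple of first return maps is
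$$\pi(\sigma_j)=\tau_j\,\pi(1),\qquad \tau_j=\prod_{i\in I_j}(\beta_i\ \beta_i').$$
Let $\Lambda\le\prod_i\mathrm{Sym}(\mathcal C_i)$ be generated by $\pi(1)$, the $\tau_j$ and the image of $\Theta$.

**Lemma 5.1.** *For every $\lambda\in\Lambda$ there is a finite manifold cover of $O$ whose cusps over the $i$th cusp of $O$ correspond, for each $i$, to the cycles of $\lambda$ on $\mathcal C_i$.*

*Proof.* Consider the products
$$\theta^{(1)}\pi(\sigma^{(1)})\cdots\theta^{(k)}\pi(\sigma^{(k)}),\qquad k\ge1,\quad\theta^{(n)}\in\Theta,\quad\sigma^{(n)}\in\{1,\sigma_1,\dots,\sigma_r\}.$$
They form a subsemigroup of a finite group, hence a subgroup, and this subgroup is $\Lambda$. Write $\lambda$ in this form.

Take $k$ disjoint copies $\Omega\times\mathbb Z/k$ of $\Omega$, each with the family $\mathcal W$. Define a regluing by
$$(\omega,n)\mapsto(\omega\theta^{(n+1)},n+1)\quad\text{on the walls of }\mathcal R,$$
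$$(\omega,n)\mapsto(\omega\sigma^{(n)},n)\quad\text{on the walls }B_j,\ B_j'.$$
Consider the permutation of $i$–strands given by Lemma 3.5. Each of its cycles meets $\mathcal C_i\times\mathbb Z/k$, since otherwise it would stay in a single copy of $\Omega$ and avoid $\mathcal C_i$ there. Starting at $(c,n)$ with $c\in\mathcal C_i$, the next visit to $\mathcal C_i\times\mathbb Z/k$ is at
$$\bigl(c\,\theta^{(n+1)}\pi(\sigma^{(n+1)}),\ n+1\bigr).$$
So every cycle meets $\mathcal C_i\times\{0\}$, and the first return map to this set is $\lambda$. ∎

**Lemma 5.2.** *For each $j$, some element of $\Lambda$ is a single cycle on $\mathcal C_i$ for every $i\in I_j$ and is trivial on the other $\mathcal C_i$.*

*Proof.* Suppose that $\mathcal R$ has $n\ge9$ walls of type $j$. For $i\in I_j$, each of them contains $e=|\bar M_j|/\ell_j$ of the $i$–strands, so $|\mathcal C_i|=ne$. Let $Z\subset\prod_{i\in I_j}\mathcal C_i$ be the $\Theta_j$–orbit of $\beta=(\beta_i)$. It contains $\beta'=(\beta_i')$, because $\Theta_j$ can exchange corresponding walls in two copies of $\Omega_j$.

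There is a subset $Z_0\subset Z$ that projects bijectively to $\mathcal C_i$ for each $i\in I_j$. If $|I_j|=1$, take $Z_0=Z$. If $|I_j|=2$, then $Z$ is the edge set of a regular bipartite graph, and we take a perfect matching. Thus $\mathrm{Sym}(Z_0)$ embeds diagonally in $\prod_{i\in I_j}\mathrm{Sym}(\mathcal C_i)$, and it suffices to show that it lies in $\Lambda$.

Say that $z,z'\in Z$ are **apart** if no wall of type $j$ contains both a coordinate of $z$ and a coordinate of $z'$. The tuples $\beta,\beta'$ are apart. Suppose that $z,z'\in Z_0$ are apart. Any isomorphism between invariant subsets of a finite free $\bar M_j$–set extends to an automorphism, so some $\theta\in\Theta_j$ carries $\beta$ to $z$ and $\beta'$ to $z'$. Then $\theta^{-1}\tau_j\theta\in\Lambda$ is the transposition $(z\ z')$ of $\mathrm{Sym}(Z_0)$.

Each element of $Z_0$ fails to be apart from at most $4e$ elements of $Z_0$, and $|Z_0|=ne>8e$. So any two elements of $Z_0$ are both apart from a third. The transpositions just found therefore generate $\mathrm{Sym}(Z_0)$. ∎

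*Proof of Theorem 3.2.* Multiply the elements given by Lemma 5.2 and apply Lemma 5.1. The resulting manifold has exactly one cusp over each cusp of $O$. It is connected, since each of its components covers $O$. ∎

## 6 Bianchi Groups

Until Section 6.3, assume that $d\ne1,3$, so that $\mathcal O^\times=\{\pm1\}$. For a nonzero vector or matrix $v$ over $K$, let $I(v)$ be the fractional ideal generated by its entries. The parabolic fixed points of $\mathrm{PSL}_2(\mathcal O)$ are the points of $\mathbb P^1(K)$, and $Kv\mapsto[I(v)]$ identifies their orbits with $\mathrm{Cl}$ [MR, Chapter 9].

### 6.1 Extensions with Torus Cusps

Let $\Gamma^+\le\mathrm{PGL}_2(K)$ be the **extended Bianchi group**, represented by the matrices $g$ with $(\det g)=I(g)^2$. Equivalently, $g\in K_{\mathfrak p}^\times\mathrm{GL}_2(\mathcal O_{\mathfrak p})$ for every prime $\mathfrak p$. This group normalizes $\mathrm{PSL}_2(\mathcal O)$, and its elements satisfy $I(gv)=I(g)I(v)$.

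The map $g\mapsto[I(g)]$ is a homomorphism $\Gamma^+\to\mathrm{Cl}[2]$ whose kernel is the image of $\mathrm{GL}_2(\mathcal O)$. It is onto. Indeed, if $\mathfrak a=(p,q)$ and $\mathfrak a^2=(\delta)$, then $\delta=pq'-qp'$ for some $p',q'\in\mathfrak a$, and $\left(\begin{smallmatrix}p&p'\\ q&q'\end{smallmatrix}\right)$ maps to $[\mathfrak a]$.

Since $-1$ is not a square in $K$, there is a character $\chi:K^\times/(K^\times)^2\to\{\pm1\}$ with $\chi(-1)=-1$. For $C\le\mathrm{Cl}[2]$, let
$$G_C=\{g\in\Gamma^+:\ [I(g)]\in C,\ \chi(\det g)=1\}.$$
This lattice contains $\mathrm{PSL}_2(\mathcal O)$ with finite index, and equals it when $C$ is trivial.

**Lemma 6.1.** *The cusps of $G_C$ correspond to $\mathrm{Cl}/C$. Each point of $\mathbb P^1(K)$ has the same stabilizer in $G_C$ as in $\mathrm{PSL}_2(\mathcal O)$, and this stabilizer is isomorphic to $\mathbb Z^2$.*

*Proof.* Multiplication by $\mathrm{diag}(1,-1)$ changes the sign of $\chi(\det g)$ and preserves $I(g)$. So $G_C$ maps onto $C$, and the first statement follows from $I(gv)=I(g)I(v)$.

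If $g\in G_C$ satisfies $gv=\kappa v$, then $I(g)=(\kappa)$. After scaling, $g\in\mathrm{GL}_2(\mathcal O)$, and the condition on $\chi$ gives $\det g=1$. The eigenvalues of $g$ are units, so $\pm g$ is unipotent. ∎

### 6.2 Modular Surfaces Through the Cusps

Regard $\Gamma_0(p)$ as a subgroup of $\mathrm{PSL}_2(\mathbb Z)$. When $p$ is prime it has two cusps, $\infty$ and $0$, whose stabilizers are generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$.

**Lemma 6.2.** *The groups $\mathrm{PSL}_2(\mathbb Z)$ and $\Gamma_0(p)$, for $p$ prime, have the subgroups required by Hypotheses 3.1(4).*

*Proof.* Let $a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Its image generates the abelianization $\mathbb Z/6$ of $\mathrm{PSL}_2(\mathbb Z)$. The commutator subgroup is free on two generators whose commutator is $a^6$.

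Let $k$ be odd. A $k$–cycle is the square of a $k$–cycle, and the latter is conjugate to its inverse. So a $k$–cycle is a commutator in $\mathrm{Sym}(k)$. Hence the commutator subgroup acts on $k$ points with $a^6$ acting transitively. A point stabilizer $S$ is torsion-free, has index $6k$ in $\mathrm{PSL}_2(\mathbb Z)$, and satisfies $S\langle a\rangle=\mathrm{PSL}_2(\mathbb Z)$.

For $\Gamma_0(p)$, take a standard Fuchsian presentation. It has two parabolic generators, and its elliptic generators have orders $m\in\{2,3\}$. Let $\ell=6^n$ with $n\ge2$. Define a homomorphism to $\mathbb Z/\ell$ by sending hyperbolic generators to $0$, elliptic generators of order $m$ to $\ell/m$, and the first parabolic generator to $1$. The product relation determines the image of the second parabolic generator. That image is congruent to $-1$ modulo $6$, so it also generates $\mathbb Z/\ell$. The kernel is the required subgroup. ∎

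The pairing of inverse ideal classes below is the same one that appears in Serre's computation of the boundary homology of Bianchi orbifolds [Se].

**Proposition 6.3.** *If $C\le\mathrm{Cl}[2]$ and $C\cap\mathrm{Cl}^2=1$, then $G_C\backslash\mathbb H^3$ has a connected finite manifold cover with exactly $h_K/|C|$ cusps.*

*Proof.* Partition the cusp set $\mathrm{Cl}/C$ into orbits under inversion. By Theorem 3.2 and Lemmas 6.1 and 6.2, it suffices to find, for each orbit, a conjugate of $\mathrm{PSL}_2(\mathbb Z)$ or of some $\Gamma_0(p)$ inside $\mathrm{PSL}_2(\mathcal O)$ with two properties. Its cusps must map bijectively to that orbit, and its cusp generators must be primitive in the cusp groups of $\mathrm{PSL}_2(\mathcal O)$.

**Case 1: $cC=c^{-1}C$.** Then $c^2\in C\cap\mathrm{Cl}^2$, so $c\in\mathrm{Cl}[2]$. Choose $g\in\Gamma^+$ with $[I(g)]=c$. The group $g\,\mathrm{PSL}_2(\mathbb Z)g^{-1}$ lies in $\mathrm{PSL}_2(\mathcal O)$, and its single cusp has class $c$. The cusp generator is primitive because $1$ is primitive in $\mathcal O$.

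**Case 2: $cC\ne c^{-1}C$.** Choose $v\in K^2$ such that $\mathfrak a=I(v)$ has class $c$. There is a vector $w$ with $\det(v,w)=1$ and
$$\mathcal O^2=\mathfrak a^{-1}v\oplus\mathfrak a\,w,$$
and the cusp $Kw$ has class $c^{-1}$. In the basis $v,w$, the group $\mathrm{SL}_2(\mathcal O)$ consists of the determinant one matrices with diagonal entries in $\mathcal O$, upper right entry in $\mathfrak a^{-2}$ and lower left entry in $\mathfrak a^2$.

Every ideal class contains a prime ideal of degree one. Choose such an ideal $\mathfrak p$ in the class of $\mathfrak a^2$, and let $p$ be its norm. After rescaling $w$, the off-diagonal conditions become membership in $\mathfrak p^{-1}$ and $\mathfrak p$. This matrix group contains $\Gamma_0(p)$, whose cusps $\infty$ and $0$ are the points $Kv$ and $Kw$. Since $\mathfrak p^{-1}\cap\mathbb Q=\mathbb Z$ and $\mathfrak p\cap\mathbb Q=p\mathbb Z$, both cusp generators are primitive. ∎

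### 6.3 Proofs of the Main Theorems

The lower bound follows from [CLR]. We include a short direct proof, valid for every $d$.

**Lemma 6.4.** *A lattice $\Gamma<\mathrm{PGL}_2(\mathbb C)$ commensurable with $\mathrm{PSL}_2(\mathcal O)$ has at least $|\mathrm{Cl}^2|$ cusps.*

*Proof.* The parabolic fixed points of $\Gamma$ form the set $\mathbb P^1(K)$, so $\Gamma\le\mathrm{PGL}_2(K)$. The intersection
$$\mathcal A=\bigcap_{\gamma\in\Gamma}\gamma\,\mathrm{Mat}_2(\mathcal O)\gamma^{-1}$$
has finitely many distinct terms. Hence $n\,\mathrm{Mat}_2(\mathcal O)\subset\mathcal A\subset\mathrm{Mat}_2(\mathcal O)$ for some integer $n>0$. For $v=(p,q)\ne0$, put
$$T_v=\begin{pmatrix}-pq&p^2\\-q^2&pq\end{pmatrix},\qquad\mathfrak b(v)=\{\kappa\in K:\kappa T_v\in\mathcal A\}.$$
Since $T_{gv}=\det(g)\,gT_vg^{-1}$, the class of the fractional ideal $\mathfrak b(v)$ depends only on the $\Gamma$–orbit of $Kv$.

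Every ideal class contains an integral ideal $\mathfrak a=(p,q)$ with $p\equiv1$ and $q\equiv0\pmod n$. Let $v=(p,q)$ and $v_0=(1,0)$. At primes dividing $n$, the matrices $T_v$ and $T_{v_0}$ each have a unit entry and are congruent modulo $n$, so $\mathfrak b(v)$ and $\mathfrak b(v_0)$ agree there. At every other prime $\mathcal A$ is the full matrix ring, and the entries of $T_v$ generate $\mathfrak a^2$. Therefore $\mathfrak b(v)=\mathfrak a^{-2}\mathfrak b(v_0)$, and the invariant takes at least $|\mathrm{Cl}^2|$ values. ∎

*Proof of Theorem 2.* Apply Proposition 6.3 with $C$ trivial. The fields with $d=43,67,163$ have class number one. ∎

*Proof of Theorem 3.* Lemma 6.4 gives the lower bound. If $d=1$ or $d=3$, the commensurability class contains a once-punctured torus bundle [BMR], so $\mu(K)=1$.

Otherwise, let $C$ be a complement to $\mathrm{Cl}^2\cap\mathrm{Cl}[2]$ in the elementary abelian group $\mathrm{Cl}[2]$. Proposition 6.3 gives an orientable manifold commensurable with $Q_d$ whose number of cusps is
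$$\frac{h_K}{|C|}=\frac{h_K}{|\mathrm{Cl}[2]|}\,|\mathrm{Cl}^2\cap\mathrm{Cl}[2]|=|\mathrm{Cl}^2|\cdot|\mathrm{Cl}^2\cap\mathrm{Cl}[2]|.\qquad ∎$$

*Proof of Theorem 1.* A one-cusped orientable hyperbolic 3–manifold is a knot complement in each of its Dehn fillings. So $K$ is the invariant trace field of an arithmetic knot exactly when $\mu(K)=1$. By Theorem 3, this happens exactly when $\mathrm{Cl}^2$ is trivial. ∎
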